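\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
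\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frakm}{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Syzygies of adjoint bundles on log terminal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A theorem of Ein and Lazarsfeld \cite{EL} says that the adjoint bundles of a very ample divisor on a smooth projective variety have linear syzygies, in a range that depends only on the dimension. Our aim here is to prove that in dimensions up to five this remains true, with the same bound, in the presence of arbitrary Kawamata log terminal (klt) singularities.

We first recall the statement. Let $L$ be a globally generated line bundle on a complex projective variety $X$ of dimension $n$, and view $R(L)=\bigoplus_{b\ge 0}H^0(X,L^{b})$ as a module over $\Sym H^0(X,L)$. One says that $L$ has Property $(N_p)$ if
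\[
\Tor_i\big(R(L),\CC\big)_{i+q}\ =\ 0\qquad\text{for } i\le p \text{ and } q\ge 2 .
\]
For ample $L$ on a normal variety, $(N_0)$ means that $L$ gives a projectively normal embedding, $(N_1)$ that in addition the homogeneous ideal is generated by quadrics, and so on. The result of \cite{EL} is that if $X$ is \emph{smooth}, $A$ is very ample and $B$ is nef, then $K_X+mA+B$ has Property $(N_p)$ for $m\ge n+1+p$. Bangere and Lacini \cite{BL} obtained the same bound on smooth varieties for $A$ ample and base point free and $B=0$. Mukai's conjecture, which concerns arbitrary ample $A$, has recently been shown to fail \cite{Mu}.

Adjoint bundles obey the same vanishing theorems on klt pairs as on smooth varieties, so one would like to know whether their syzygies also behave in the same way. Hering, Schenck and Smith \cite{HSS} proved that they do on Gorenstein toric varieties. Mukherjee and Raychaudhury \cite{MR} have criteria for $(N_0)$ and $(N_1)$ that allow Du Bois singularities, but these require among other things that $K_X$ be nef. To our knowledge the general question was open even for threefolds with canonical Gorenstein singularities. The proof in \cite{EL} rests on vanishing theorems for the normal bundle of $X$ in projective space, and it does not carry over. Our main result is the following.

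\begin{theoremalpha}\label{ThmA}
Let $(X,\Delta)$ be a projective klt pair of dimension $n\le 5$, let $A$ be a very ample divisor on $X$, and let $p\ge 0$. If $L$ is a line bundle such that
\[
L-(K_X+\Delta)-mA \ \text{ is nef for some integer } m\ \ge\ n+1+p,
\]
then $L$ is globally generated and has Property $(N_p)$.
\end{theoremalpha}

\noi Nothing is assumed about the dimension of the singular locus or the positivity of $K_X$, and $X$ need not be Gorenstein.

In higher dimensions we need a restriction on the worst singularities. Consider the set of closed points
\[
\Sigma\ =\ \big\{\,x\in X\ \big|\ \lct_x\big((X,\Delta);\frakm_x\big)\le n-2\,\big\},
\]
where $\lct$ is the log canonical threshold. A point lies outside $\Sigma$ as soon as some surface section through it is klt, so for instance $\Sigma$ contains no compound Du Val point when $\Delta=0$. The restriction is:
\begin{equation}
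\Sigma \text{ contains no subvariety of dimension three.}\tag{H}
\end{equation}
It is automatic for $n\le 5$ (Lemma \ref{codim}).

\begin{theoremalpha}\label{ThmB}
Let $(X,\Delta)$ be a projective klt pair of any dimension $n$ that satisfies \textnormal{(H)}. Let $A$ be very ample, and let $L$ be a line bundle such that $L-(K_X+\Delta)-mA$ is nef for an integer $m\ge n+1$. Then $L$ is globally generated and has Property $(N_0)$. It has Property $(N_p)$ if
\[
m\ \ge\ \max\{\,n+1+p,\ 2n-2\,\}.
\]
\end{theoremalpha}

\noi We have not been able to remove (H). For general klt pairs of dimension six or more the problem therefore remains open.

Following Green \cite{Gr} and Bertram, Ein and Lazarsfeld \cite{BEL}, we work with the ideal $\II$ of the diagonal in $X\times X$. On a smooth variety $\II$ is the multiplier ideal of $\II^n$, and normal generation follows from a vanishing theorem. On a singular variety the multiplier ideal can be smaller (Example \ref{cubic}), and one has to extend sections of $L^2$ from the diagonal to sections of $L\boxtimes L$ on a non-reduced scheme. This would be trivial for $L^2\boxtimes\OO_X$, since then one could pull back from the first factor. The two bundles agree on the diagonal, and we compare them by means of the quotient of a Koszul complex by a Skoda complex. The terms of this quotient have no higher cohomology for either twist, and its homology is annihilated by $\II$. Under (H) this forces the two obstruction groups to be isomorphic. Skoda complexes were introduced in \cite{EL2}. They were played off against Koszul complexes, in the study of local syzygies, by Lazarsfeld and Lee \cite{LL} and, on singular pairs, by Lazarsfeld, Lee and Smith \cite{LLS}.

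In \S 1 we establish what is needed about the multiplier ideals of $\II$. The two theorems are proved in \S 2, and \S 3 contains some consequences and examples.

\section{Multiplier Ideals of the Diagonal}

Throughout, $(X,\Delta)$ is a projective klt pair over $\CC$ of dimension $n\ge1$, with $\Delta$ an effective $\QQ$-divisor, and $i:X\hookrightarrow\PP$ is the embedding by the complete linear series $|A|$. We fix a line bundle $L_0$ such that
\[
L_0-(K_X+\Delta)\ \text{ is nef}.
\]
Let $p_1,p_2$ be the projections of $X\times X$, and let $\delta:X\to X\times X$ be the diagonal, with ideal $\II$. Twists by $aA$ and by $p_1^*(aA)+p_2^*(bA)$ are written $(a)$ and $(a,b)$. The sheaf $\II(1,1)$ is generated by the Pl\"ucker coordinates $x_jy_k-x_ky_j$, that is, by
\[
U\ =\ \Lambda^2H^0(X,A).
\]

Tensor products with complexes are derived, and $H^q$ denotes hypercohomology. We call a sheaf or complex \emph{acyclic} if its $H^q$ vanishes for all $q>0$. If the cohomology sheaves of a perfect complex $E$ lie in degrees $\le -j$, and $\GG$ is a coherent sheaf with support of dimension $\le d$, then
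\begin{equation}\label{dimvan}
H^q(\GG\otimes E)=0\qquad\text{for } q>d-j .
\end{equation}

Two standard results will be used repeatedly.

\smallskip
\noi\emph{Kawamata--Viehweg vanishing} \cite[Thm.~1-2-3]{KMM}. Let $g:Y\to V$ be a surjective morphism of projective varieties with $Y$ smooth. Let $D$ be an integral divisor on $Y$, and let $B$ be a $\QQ$-divisor with simple normal crossing support and coefficients in $[0,1)$. If $D-K_Y-B$ is nef and $g$-big, then $R^qg_*\OO_Y(D)=0$ for $q>0$.

\smallskip
\noi\emph{Inversion of adjunction} \cite[Thm.~5.50]{KM}. Let $(V,G)$ be a pair with $G$ effective, and let $S\subseteq V$ be a normal Cartier divisor having no component in common with $G$. If $(S,G|_S)$ is klt near $v\in S$, then $(V,G+S)$ is plt near $v$. Hence $(V,G+tS)$ is klt near $v$ for $0\le t<1$.

\begin{lemma}\label{codim}
The set $\Sigma$ is empty if $n\le 2$, and it contains no subvariety of dimension $n-2$ if $n\ge3$. In particular \textnormal{(H)} holds for $n\le5$.
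\end{lemma}

\begin{proof}
Thresholds on a klt pair are positive, so we may assume $n\ge 3$. Let $W\subseteq X$ be a subvariety of dimension $n-2$, and take general $H_1,\dots,H_{n-2}\in|A|$. By Bertini's theorem their successive intersections are normal and the restricted pairs are klt. The surface $S=H_1\cap\dots\cap H_{n-2}$ meets $W$ at some point $x$. Choose $H\in|A|$ through $x$ and not containing $S$, and choose $\varepsilon>0$ such that $\big(S,(\Delta+\varepsilon H)|_S\big)$ is klt. Applying inversion of adjunction $n-2$ times, we find that
\[
\big(X,\ \Delta+\varepsilon H+t(H_1+\dots+H_{n-2})\big)
\]
is klt near $x$ for all $0\le t<1$. Since $H$ and the $H_j$ pass through $x$, the threshold of $\frakm_x$ is at least $\varepsilon+n-2$. Thus $x\notin\Sigma$.
\end{proof}

To treat higher syzygies by induction, we must allow sheaves other than line bundles on the first factor. By an \emph{adjoint sheaf} on $X$ we mean a sheaf
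\[
\FF\ =\ g_*\OO_Y(D),
\]
where $g:Y\to X$, $D$ and $B$ satisfy the hypotheses of the Kawamata--Viehweg theorem above. It is \emph{big} if these data can be chosen with $D-K_Y-B$ big. We note three facts.
\begin{itemize}
\item A big adjoint sheaf is acyclic. This follows by applying the vanishing theorem to $g$ and to the map from $Y$ to a point.
\item If $\FF$ is adjoint, then $\FF(1)$ is a big adjoint sheaf. Indeed, the sum of a nef and $g$-big divisor and the pull-back of a nef and big divisor is nef, with positive top self-intersection.
\item Any line bundle $L'$ with $L'-(K_X+\Delta)$ nef is adjoint. Take $g$ to be a log resolution, write $K_Y+\Delta_Y=g^*(K_X+\Delta)$, and put $D=g^*L'-\lfloor\Delta_Y\rfloor$ and $B=\{\Delta_Y\}$.
\end{itemize}

Fix an adjoint sheaf $\FF$, together with data $g,D,B$ defining it, and set
\[
\MM\ =\ \FF\boxtimes L_0 .
\]
The pair $(Y\times X,\ B\times X+Y\times\Delta)$ is klt, and $\frd=\II\cdot\OO_{Y\times X}$ is the ideal of the graph of $g$. Let $\mu:Y'\to Y\times X$ be a log resolution of this pair and of $\frd$, and write
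\[
K_{Y'}+\Theta=\mu^*\big(K_{Y\times X}+B\times X+Y\times\Delta\big),\qquad
\frd\cdot\OO_{Y'}=\OO_{Y'}(-F).
\]
For an integer $c\ge0$ one has the multiplier ideal $\JJ(\frd^c)=\mu_*\OO_{Y'}(-\lfloor\Theta\rfloor-cF)$. We define
\[
\JJ_c\ =\ (g\times 1)_*\Big(\JJ(\frd^c)\otimes\big(\OO_Y(D)\boxtimes L_0\big)\Big)\ \subseteq\ \MM,
\qquad \WW_c\ =\ \MM/\JJ_c .
\]
For $c<0$ put $\JJ_c=\MM$ and $\WW_c=0$.

\begin{lemma}\label{filtration}
These sheaves have the following properties.
\begin{enumerate}
\item[(i)] One has $\JJ_0=\MM$, $\ \II\cdot\JJ_c\subseteq\JJ_{c+1}\subseteq\JJ_c$, and $\JJ_n\subseteq\II\MM$.
\item[(ii)] Assume $X\ne\PP$. If $c\ge0$ and $a,b\ge\max\{c,1\}$, then $Rp_{1*}\JJ_c(a,b)$ is a big adjoint sheaf, placed in degree zero.
\item[(iii)] The support of $\WW_{n-2}$ is contained in $\delta(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The equality holds because the pair is klt. The next two inclusions come from $\frd\cdot\JJ(\frd^c)\subseteq\JJ(\frd^{c+1})\subseteq\JJ(\frd^c)$, which is clear from the definition (cf.\ \cite[Lemma 1.1]{LLS}). At a general point of the graph of $g$, the variety $Y\times X$ is smooth, the boundary is absent, and the graph is smooth of codimension $n$. There $\JJ(\frd^n)=\frd$. As the graph is reduced and irreducible, $\JJ(\frd^n)\subseteq\frd$ everywhere. So $\JJ_n$ lies in the kernel of the restriction map $\MM\to\delta_*(\FF\otimes L_0)$, and this kernel is $\II\MM$.

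(ii) Let $h=(g\times1)\circ\mu$, and let $A_1,A_2$ be the pull-backs of $A$ to $Y'$ from the two factors of $X\times X$. Then $\JJ_c(a,b)=h_*\OO_{Y'}(D')$ for an integral divisor $D'$ with
\[
D'-K_{Y'}-\{\Theta\}\ \equiv\ R+R',\qquad R'=c(A_1+A_2-F)+(a-c)A_1+(b-c)A_2 .
\]
Here $R$ is the sum of the pull-backs of $D-K_Y-B$ and $L_0-K_X-\Delta$, so it is nef and $h$-big. The map $h$ factors through the blow-up of $X\times X$ along $\II$, and $R'$ is pulled back from that blow-up. There the sections in $U$ define a morphism to the Grassmannian, sending two points to the line they span, and the Pl\"ucker class pulls back to $A_1+A_2-F$. Since $X$ is not a linear space, it does not contain its general secant line, so this morphism is generically finite. It follows that $R'$ is the pull-back of a nef and big divisor when $c\ge1$. For $c=0$ this is clear.

Thus $R+R'$ is nef and big. By Kawamata--Viehweg vanishing, $\OO_{Y'}(D')$ has no higher direct images under $h$ or under $p_1h$. Therefore $Rp_{1*}\JJ_c(a,b)=(p_1h)_*\OO_{Y'}(D')$, and this is a big adjoint sheaf.

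(iii) We may assume $n\ge3$. By (i), the sheaf $\WW_{n-2}$ is supported on the diagonal. Let $x\notin\Sigma$. Let $G_1,\dots,G_n$ be the divisors on $X\times X$ of $n$ general elements of $U$, and put $G=\frac{n-2}{n}\sum G_j$. The $G_j$ restrict on $\{x\}\times X$ to general hyperplane sections through $x$. As the threshold of $\frakm_x$ exceeds $n-2$, Bertini's theorem on a log resolution of $(X,\Delta)$ and $\frakm_x$ shows that $(X,\Delta+G|_{\{x\}\times X})$ is klt.

Given $y\in g^{-1}(x)$, choose local coordinates at $y$ such that $B$ is supported on the coordinate hyperplanes. Starting from $\{y\}\times X$, apply inversion of adjunction to one coordinate at a time, taking for $t$ the corresponding coefficient of $B$. We conclude that
\[
\big(Y\times X,\ B\times X+Y\times\Delta+(g\times1)^*G\big)
\]
is klt near $(y,x)$. The pull-back of $G$ to $Y'$ is at least $(n-2)F$, so $\JJ(\frd^{n-2})$ is trivial near $(y,x)$. This holds for every $y\in g^{-1}(x)$, and $g$ is proper. Hence $\JJ_{n-2}=\MM$ near $(x,x)$.
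\end{proof}

Let $\ell$ be an integer. We say that a perfect complex $E$ on $X$ \emph{has level} $\ell$ if its cohomology sheaves lie in degrees $\le0$ and $\FF'\otimes E(\ell)$ is acyclic for every big adjoint sheaf $\FF'$. For example, $\OO_X$ has level $0$. If $E$ has level $\ell$ and $\FF'$ is any adjoint sheaf, then
\begin{equation}\label{level}
\FF'\otimes E(a)\ \text{ is acyclic for } a\ge\ell+1, \text{ and also for } a=\ell \text{ if $\FF'$ is big}.
\end{equation}

The point of the next statement is that its hypothesis involves only the restriction of the twist to the diagonal.

\begin{proposition}\label{twist}
Assume $X\ne\PP$, and let $E$ have level $\ell$. Let $\cP$ be a perfect complex on $X\times X$ with $\mathbf L\delta^*\cP\cong E(s)$. If $s\ge\ell+2c$, then $\WW_c\otimes\cP$ is acyclic.
\end{proposition}

\begin{proof}
The sheaf $\WW_c$ has a filtration with quotients $\GG_e=\JJ_{e-1}/\JJ_e$ for $1\le e\le c$. These are annihilated by $\II$, so the projection formula for $\delta$ gives
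\[
\GG_e\otimes\cP\ \cong\ \GG_e(e,e)\otimes p_1^*\big(E(s-2e)\big).
\]
By Lemma \ref{filtration} (ii), both $\JJ_{e-1}(e,e)$ and $\JJ_e(e,e)$ are carried by $Rp_{1*}$ to big adjoint sheaves. Since $s-2e\ge\ell$, their tensor products with $p_1^*(E(s-2e))$ are acyclic. The long exact sequence shows that $\GG_e\otimes\cP$ is acyclic as well.
\end{proof}

\section{Proofs of Theorems A and B}

In this section we assume (H). The main step is a vanishing theorem for the ideal of the diagonal itself.

\begin{theorem}\label{diagonal}
Assume $X\ne\PP$. Let $\FF$ be an adjoint sheaf, put $\MM=\FF\boxtimes L_0$, and let $E$ have level $\ell$. Then
\[
\II\MM(a,b)\otimes p_1^*E
\]
is acyclic whenever $a\ge\ell+n$ and $b\ge n$.
\end{theorem}

\begin{proof}
Put $s=a+b$, so that $s\ge\ell+2n$. Consider the perfect complexes
\[
\cP_0=p_1^*\big(E\otimes L_0(s)\big)\otimes p_2^*L_0^{-1},\qquad
\cP_1=(p_1^*E)(a,b).
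\]
Both lie in degrees $\le0$, and both restrict to $E(s)$ on the diagonal. By Lemma \ref{filtration} (ii), the complex $\JJ_n\otimes\cP_1$ is acyclic. It therefore suffices to prove that $\cQ\otimes\cP_1$ is acyclic, where $\cQ=\II\MM/\JJ_n$.

We begin with the exact sequence
\begin{equation}\label{QW}
0\lra\cQ\lra\WW_n\lra\delta_*(\FF\otimes L_0)\lra0 .
\end{equation}
After tensoring with either $\cP_t$, the middle term is acyclic by Proposition \ref{twist}, and the last term becomes $\delta_*\cR$ with $\cR=\FF\otimes E\otimes L_0(s)$. Now $\MM\otimes\cP_0=p_1^*\cR$, and restriction to the diagonal
\[
H^q(X\times X,\,p_1^*\cR)\lra H^q(X,\cR)
\]
is surjective for all $q$, because $p_1\delta$ is the identity. This map factors through $H^q(\WW_n\otimes\cP_0)$. It follows that $\cR$ and $\cQ\otimes\cP_0$ are acyclic. Tensoring \eqref{QW} with $\cP_1$, we then get $H^q(\cQ\otimes\cP_1)=0$ for $q\ge2$. So the theorem will follow once we show that
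\begin{equation}
H^1(\cQ\otimes\cP_1)\ \cong\ H^1(\cQ\otimes\cP_0).\tag{$*$}
\end{equation}

To this end, form the Koszul complex of $\MM$ on the sections $U$ of $\II(1,1)$. By Lemma \ref{filtration} (i), it has a Skoda subcomplex with terms $\Lambda^jU\otimes\JJ_{n-j}(-j,-j)$. The quotient is a complex
\[
\dots\lra C_2\overset{d}{\lra} C_1\overset{d}{\lra} C_0,\qquad C_j=\Lambda^jU\otimes\WW_{n-j}(-j,-j).
\]
Since $s-2j\ge\ell+2(n-j)$, Proposition \ref{twist} shows that $C_j\otimes\cP_t$ is acyclic for all $j$ and for $t=0,1$. The image of $C_1$ in $C_0=\WW_n$ is $\cQ$. Let $\cB\subseteq\cZ\subseteq C_1$ be the boundaries and the cycles, and put $\cH=\cZ/\cB$. The acyclicity of $C_1\otimes\cP_t$ gives
\[
H^1(\cQ\otimes\cP_t)\ \cong\ H^2(\cZ\otimes\cP_t).
\]

By (H) and Lemma \ref{filtration} (iii), the support of $C_2$ has dimension at most two. The same is then true of $\cB$ and of the kernel of $C_2\to\cB$. In view of \eqref{dimvan}, the group $H^3(\cB\otimes\cP_t)$ vanishes, and $H^2(\cB\otimes\cP_t)$ is a quotient of $H^2(C_2\otimes\cP_t)=0$. Consequently
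\[
H^2(\cZ\otimes\cP_t)\ \cong\ H^2(\cH\otimes\cP_t).
\]

Finally, $\cH$ is annihilated by $\II$. To check this, trivialize $\OO(1,1)$ locally, and let $u_j\in\II$ be the images of the elements $e_j$ of a basis of $U$. A local section of $\cZ$ has the form $z=\sum e_j\otimes w_j$, with $w_j\in\WW_{n-1}$ and $\sum u_jw_j=0$ in $\WW_n$. Let $\bar w_j$ be the image of $w_j$ in $\WW_{n-2}$. Then
\[
d\Big(\sum_j (e_k\wedge e_j)\otimes\bar w_j\Big)\ =\ u_kz-e_k\otimes\sum_j u_jw_j\ =\ u_kz ,
\]
so $u_kz\in\cB$ for every $k$. Thus $\cH$ is a sheaf on the diagonal, and $\cH\otimes\cP_0\cong\cH\otimes\cP_1$. This proves $(*)$.
\end{proof}

Next we relate this to the kernel bundles that govern syzygies. The diagonal of $\PP\times\PP$ has a Koszul resolution with terms $\Omega^j_\PP(j)\boxtimes\OO_\PP(-j)$ \cite{Be}. Let $K_\bullet$ be the restriction of this complex to $X\times X$. Its homology sheaves are supported on the diagonal, and the image of $K_1\to K_0$ is $\II$. Let $K_+$ be the complex $[\,\cdots\to K_2\to K_1]$, with $K_1$ in degree zero. For $L=L_0(m)$, set
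\begin{gather*}
G_L=Rp_{1*}(K_+\otimes p_2^*L),\qquad M_L=Rp_{1*}(\II\otimes p_2^*L),\\
T_L=\tau_{\le-1}\,Rp_{1*}(K_\bullet\otimes p_2^*L).
\end{gather*}
The cone of $K_+\to\II$ is quasi-isomorphic to $\tau_{\le-1}K_\bullet$, and $p_{1*}$ is exact on sheaves supported on the diagonal. So there is an exact triangle
\begin{equation}\label{triangle}
G_L\lra M_L\lra T_L\lra G_L[1].
\end{equation}
All three complexes are perfect, since $\II$ and the $K_j$ are flat over the first factor. On $\PP\times X$ the Koszul complex resolves the graph of $i$, so base change gives $Rp_{1*}(K_\bullet\otimes p_2^*L)\cong\mathbf Li^*i_*L$. Hence
\begin{equation}\label{shift}
T_{L(1)}\ \cong\ T_L(1),
\end{equation}
and $T_L=0$ if $X=\PP$.

Call a complex \emph{$d$-linear} if it is an iterated extension of finitely many complexes $\OO_X(-d-r)[s]$ with $0\le r\le s$. This property is preserved by the shift $[1]$, and the tensor product of a $d$-linear and a $d'$-linear complex is $(d+d')$-linear.

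\begin{lemma}\label{linear}
If $m=n$, then $G_L[1]$ is $1$-linear. If $m\ge n+1$, then $G_L$ is $1$-linear, $L$ is globally generated, and $M_L$ is the vector bundle $\ker\big(H^0(X,L)\otimes\OO_X\to L\big)$.
\end{lemma}

\begin{proof}
Write $V=H^0(X,A)$. For $j\ge1$, the finite resolution
\[
\cdots\lra\Lambda^{j+2}V\otimes\OO_\PP(-2)\lra\Lambda^{j+1}V\otimes\OO_\PP(-1)\lra\Omega_\PP^j(j)\lra0
\]
shows that $\Omega^j_\PP(j)|_X$ is $1$-linear. Now $G_L$ is an iterated extension of the complexes
\[
\Omega^j_\PP(j)|_X\otimes H^q\big(X,L(-j)\big)\,[\,j-1-q\,],\qquad j\ge1,\ \ 0\le q\le n .
\]
As $L_0(a)$ is acyclic for $a\ge1$, a term with $q>0$ can be non-zero only if $j\ge m$. So the shifts that occur are $\ge-1$ when $m=n$, and $\ge0$ when $m\ge n+1$. In the latter case \eqref{triangle} shows that $M_L$ lies in degrees $\le0$. But $M_L$ is represented by the evaluation map $H^0(X,L)\otimes\OO_X\to L$, placed in degrees $0$ and $1$. This map is therefore surjective.
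\end{proof}

\begin{proposition}\label{step}
Let $L=L_0(m)$ and put $\nu=2n-m$. Let $E$ have level $\ell$, let $\FF$ be an adjoint sheaf, and let $a\ge\ell+\nu$. Then
\[
H^q\big(X,\ \FF\otimes E\otimes T_L(a)\big)=0
\]
for all $q\ge2$, and also for $q=1$ if $\FF$ is big. In particular, $T_L^{\otimes j}$ has level $j\nu$ for every $j\ge0$.
\end{proposition}

\begin{proof}
We may assume that $X\ne\PP$, and by \eqref{shift} that $m=n$. Thus $a\ge\ell+n$. Since $\II$ and the diagonal are flat over the first factor, the projection formula gives
\[
\FF\otimes E\otimes M_L(a)\ \cong\ Rp_{1*}\big(\II\MM(a,n)\otimes p_1^*E\big).
\]
This is acyclic by Theorem \ref{diagonal}. In view of \eqref{triangle} and Lemma \ref{linear}, it remains to check that
\[
H^{q+s}\big(X,\ \FF\otimes E(a-1-r)\big)=0\qquad\text{for } 0\le r\le s .
\]
If $q+s>n$ this follows from \eqref{dimvan}. Otherwise $r\le n-q$, so $a-1-r\ge\ell+q-1$, and \eqref{level} applies. Thus $E\otimes T_L$ has level $\ell+\nu$, and the last assertion follows by induction on $j$.
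\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmA} and \ref{ThmB}]
By Lemma \ref{codim}, hypothesis (H) holds in both theorems. Take $L_0=L(-m)$. By Lemma \ref{linear} the bundle $L$ is globally generated, hence nef. We use the standard criterion (cf.\ \cite[\S1]{EL}) that $L$ has Property $(N_p)$ provided
\[
H^1\big(X,\Lambda^kM_L\otimes L^b\big)=0\qquad\text{for } 1\le k\le p+1 \text{ and } b\ge1 .
\]
In characteristic zero it is enough to prove this with $M_L^{\otimes k}$ in place of $\Lambda^kM_L$. Fix $k$ and $b$, and note that $m\ge n+k$. We have $L^b=\FF(m)$, where $\FF=L_0\otimes L^{b-1}$ is an adjoint sheaf.

By \eqref{triangle}, the bundle $M_L^{\otimes k}$ is an iterated extension of the complexes $G_L^{\otimes(k-j)}\otimes T_L^{\otimes j}$ for $0\le j\le k$. Lemma \ref{linear} then reduces us to proving that
\begin{equation}
H^{1+s}\big(X,\ \FF\otimes T_L^{\otimes j}(a)\big)=0,\qquad a=m-k+j-r,\tag{$**$}
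\end{equation}
for $0\le r\le s$, where $r=s=0$ if $j=k$. Since $T_L^{\otimes j}$ lies in degrees $\le-j$, we may assume by \eqref{dimvan} that $s\le n-1-j$. Then
\[
a\ \ge\ m-k-n+1+2j\ \ge\ 1+2j .
\]
On the other hand, Proposition \ref{step} and \eqref{level} give $(**)$ whenever $a\ge1+j\nu$. This disposes of the case $j=0$. It also disposes of all $j$ when $\nu\le2$, that is, when $m\ge2n-2$. If $j=k=1$, then $a=m\ge1+\nu$ because $m\ge n+1$. So $(**)$ always holds for $k=1$, and Theorem \ref{ThmB} is proved.

For Theorem \ref{ThmA} there remains the case $k\ge2$ and $n+k\le m\le2n-3$. As $n\le5$, this forces
\[
n=5,\qquad k=2,\qquad m=7,\qquad \nu=3 .
\]
If $j=2$, then $a=7=1+2\nu$. If $j=1$, then $a=6-r$ with $r\le s\le3$, so $a\ge1+\nu$ unless $r=s=3$. In that last case $a=\nu$ and the cohomological degree is $4$, so $(**)$ follows from Proposition \ref{step} with $E=\OO_X$.
\end{proof}

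\begin{remark}
Hypothesis (H) entered only in the proof of $(*)$, where it gave the vanishing of $H^2$ and $H^3$ of $\cB\otimes\cP_t$. In particular, the vanishing of $H^q$ for $q\ge2$ in Theorem \ref{diagonal} holds on every klt pair.
\end{remark}

\section{Consequences and Examples}

Our first example shows that the sheaf $\cQ$ in the proof of Theorem \ref{diagonal} can be non-zero even for very simple singularities.

\begin{example}\label{cubic}
Let $X$ be a threefold that near a point $x$ is the cone over a smooth cubic surface, and let $\Delta=0$. The order of vanishing at $x$ is a divisorial valuation of log discrepancy $1$. The order of vanishing at $(x,x)\in X\times X$ then has log discrepancy $2$, and it takes the value $1$ on $\II$. So every section of the multiplier ideal $\JJ(\II^3)$ vanishes to order at least two at $(x,x)$, and $\JJ(\II^3)\ne\II$. If a variety has such a singularity transversally along a subvariety $Z$, then the two ideals differ along all of $Z$. \qed
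\end{example}

We next spell out the case closest to the classical statement.

\begin{corollary}
Let $X$ be a projective variety of dimension $n\le5$ with canonical Gorenstein singularities. If $A$ is very ample and $B$ is a nef Cartier divisor, then $K_X+mA+B$ has Property $(N_p)$ for $m\ge n+1+p$. For $m\ge n+2$ it embeds $X$ as a projectively normal variety whose homogeneous ideal is generated by quadrics.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{ThmA} with $\Delta=0$. For $m\ge n+2$ the divisor is the sum of $A$ and a globally generated divisor, so it is very ample, and it has Property $(N_1)$.
\end{proof}

Theorem \ref{diagonal} also applies to the product of two different adjoint bundles, with a slightly better bound.

\begin{corollary}
Let $(X,\Delta)$ be a projective klt pair satisfying \textnormal{(H)}, and let $A$ be very ample, with $(X,A)\ne(\PP^n,\OO(1))$. Let $L_1$ and $L_2$ be line bundles such that each $L_j-(K_X+\Delta)-nA$ is nef. Then the multiplication map
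\[
H^0(X,L_1)\otimes H^0(X,L_2)\lra H^0(X,L_1\otimes L_2)
\]
is surjective.
\end{corollary}

\begin{proof}
Apply Theorem \ref{diagonal} with $\FF=L_1(-n)$, $L_0=L_2(-n)$, $E=\OO_X$ and $a=b=n$. It gives $H^1\big(\II\otimes(L_1\boxtimes L_2)\big)=0$.
\end{proof}

Because a boundary is allowed, the canonical class can sometimes be removed from the statement.

\begin{corollary}
Let $(X,\Delta)$ be a projective klt pair of dimension $n\le5$ with $-(K_X+\Delta)$ nef, for instance a log Fano or a klt Calabi--Yau pair. If $A$ is very ample and $B$ is any nef Cartier divisor, then $mA+B$ has Property $(N_p)$ for $m\ge n+1+p$. \qed
\end{corollary}

Here are two classes of varieties of higher dimension to which Theorem \ref{ThmB} applies. In both we take $\Delta=0$.

\begin{example}
Suppose that $X$ has compound Du Val singularities, in the sense that $n-2$ general hyperplanes through any point $x$ cut out a surface that is smooth or Du Val at $x$. The argument of Lemma \ref{codim} shows that $\Sigma$ is empty. This covers, in every dimension, all varieties with local equations $uv=f(z_1,\dots,z_{n-1})$, where $f\ne0$ is arbitrary. Their singular loci may have codimension two. \qed
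\end{example}

\begin{example}
Every Gorenstein terminal sixfold satisfies (H). Indeed, given a three-dimensional subvariety $W$, three general hyperplanes cut out a Gorenstein terminal threefold that meets $W$ at some point $x$. By Reid's theorem \cite[\S 5.3]{KM}, this threefold is smooth or compound Du Val at $x$. As in Lemma \ref{codim}, it follows that $x\notin\Sigma$. Thus $K_X+mA$ has Property $(N_0)$ for $m\ge7$, and for $p\ge3$ it has Property $(N_p)$ for $m\ge7+p$. \qed
\end{example}

We close with the part of the problem that our method does not reach.

\begin{question}
Does Theorem \ref{ThmA} hold for klt pairs of every dimension?
\end{question}

\noi The first case to decide is normal generation on a canonical Gorenstein sixfold that fails to be compound Du Val along a threefold.

\end{document}
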